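# The Global Phase Space Structure of the Principal Chiral Model with Wess-Zumino Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the covariant and Hamiltonian phase spaces of the principal chiral model with Wess-Zumino term on a cylinder, for every coupling and every connected real Lie group $G$. They coincide exactly when the coupling is at a Wess-Zumino-Witten point or the Levi factor of $G$ is compact. Otherwise the covariant phase space is a non-open subset of the Hamiltonian one, whose size is governed by the multiplicity $m$ of a highest restricted root. For $m\le2$ an open set of Cauchy data becomes singular in finite time. For $m\ge3$ generic data have global solutions, and the two phase spaces have the same homotopy groups up to degree $m-4$.

## 1. Introduction

A classical field theory has two natural phase spaces. The Hamiltonian phase space $P_H$ consists of the Cauchy data, and the covariant phase space $P_C$ consists of the solutions defined on the whole of space-time. Restriction to a Cauchy surface embeds $P_C$ in $P_H$, and both symplectic forms are given by the same integral over this surface. To compare the two spaces one must therefore find the image of this embedding.

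Papadopoulos and Spence [1] did this for the Wess-Zumino-Witten (WZW) model on a cylinder, with a compact, connected target group $G$. They wrote the general solution in terms of a Wilson line, and deduced that $P_C=P_H=T^*LG$. Subsequent work on this phase space has treated chiral extensions, non-compact groups, boundaries and defects [2], all at the conformal value of the coupling. When the Wess-Zumino term is absent, global existence is known for complete Riemannian targets [3], and Terng and Uhlenbeck found solutions on the line, with target $SL(2,\mathbb R)$, which become singular in finite time [4].

In this paper we treat all couplings and all connected real Lie groups. Let $g$ map the cylinder $S^1\times\mathbb R$ to $G$, with $x$ of period one. Put $x^\pm=x\pm t$, $\partial_\pm=\frac12(\partial_x\pm\partial_t)$ and $j_\pm=\partial_\pm g\,g^{-1}$. The equations of motion are
$$(1+k)\,\partial_-j_++(1-k)\,\partial_+j_-=0, \tag{1}$$
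where $k$ is real and the WZW points are $k=\pm1$. The action requires an invariant metric on the Lie algebra $\mathfrak g$ of $G$, but Eqn. (1) and our results do not. We give $P_H=LG\times L\mathfrak g$ the $C^\infty$ topology. Its points are the pairs $(g_0,w)=(g,\partial_tg\,g^{-1})|_{t=0}$, and $P_C$ is the subset of those having a smooth solution for all $t$.

For a non-compact simple real Lie algebra $\mathfrak s$, let $\theta$ be the highest restricted root, $\mathfrak s_\theta$ its root space, and $m(\mathfrak s)=\dim\mathfrak s_\theta$. The standard tables [5] give

| $\mathfrak s$ | $m(\mathfrak s)$ |
|---|---|
| complex simple, regarded as real | $2$ |
| $\mathfrak{so}(n,1)$ | $n-1$ |
| $\mathfrak{sp}(r,s)$ | $3$ |
| $\mathfrak{sl}(n,\mathbb H)$ | $4$ |
| $\mathfrak f_{4(-20)}$ | $7$ |
| $\mathfrak e_{6(-26)}$ | $8$ |
| all others | $1$ |

Let $m$ be the least value of $m(\mathfrak s)$ among the non-compact simple ideals of the Levi factor of $\mathfrak g$, with $m=\infty$ if there are none. By a $d$-parameter family we mean a continuous map from the closed ball $D^d$ to $P_H$.

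**Theorem.** *(i) If $k=\pm1$ or $m=\infty$, then $P_C=P_H$.*

*Suppose now that $k\ne\pm1$ and $m<\infty$.*

*(ii) Every neighbourhood of the constant solution $(e,0)$ contains data outside $P_C$. Thus $P_C$ is neither equal to $P_H$ nor open in it.*

*(iii) Every $d$-parameter family is a uniform limit of families in $P_C$ if and only if $d\le m-3$. In particular, $P_C$ is dense if and only if $m\ge3$. It is then a dense $G_\delta$ set, and the map $\pi_n(P_C)\to\pi_n(P_H)$ is bijective for $n\le m-4$ and surjective for $n=m-3$.*

For example, away from the WZW points an open set of data is singular for $SO_0(2,1)$ and $SO_0(3,1)$, whereas generic data, of any size, are global for $SO_0(4,1)$.

In Section Two we give an explicit family of colliding waves, which shows in a simple setting why $m$ appears. In Section Three we extend the parameterisation of Ref. [1] to general $k$. In Section Four we study the loops at which this parameterisation fails, and in Section Five we prove the Theorem. Section Six relates the results to the literature.

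## 2. The Collision of Two Waves

Put $p=\frac12(1+k)$, $q=\frac12(1-k)$, $J_+=pj_+$ and $J_-=qj_-$. Combining Eqn. (1) with the identity $\partial_+j_--\partial_-j_+=[j_+,j_-]$ gives
$$\partial_-J_+=[J_-,J_+],\qquad \partial_+J_-=[J_+,J_-]. \tag{2}$$
Conversely, for $k\neq\pm1$ a solution of Eqn. (2) defines a flat connection $j_+dx^++j_-dx^-$, which can be integrated from $g_0$ to give a periodic solution $g$. So $g$ exists for as long as the currents do.

The particle solutions $g=e^{tw}g_0$ exist for all time in any group. The simplest singular solutions involve two waves. Let $\mathbb K$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, let $a(x^+)$ and $b(x^-)$ be $\mathbb K$-valued functions, and put $\tau=1+ab$, $\tilde\tau=1+ba$. Then
$$J_+=\begin{pmatrix}1\\-b\end{pmatrix}\tau^{-1}a'\,\tilde\tau^{-1}\begin{pmatrix}b&1\end{pmatrix},\qquad
J_-=-\begin{pmatrix}a\\1\end{pmatrix}\tilde\tau^{-1}b'\,\tau^{-1}\begin{pmatrix}1&-a\end{pmatrix} \tag{3}$$
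solves Eqn. (2) in $\mathfrak{sl}(2,\mathbb K)$. To check this, use $b\tau^{-1}=\tilde\tau^{-1}b$ and $\tau^{-1}a=a\tilde\tau^{-1}$. The operator $\partial_-$ then acts on the column to the left of $a'$ as left multiplication by $J_-$, and on the row to its right as right multiplication by $-J_-$. The second equation is similar.

If $a$ vanishes for negative argument and $b$ for positive argument, the waves are initially separate. A singularity can occur only where $1+ab=0$. This imposes $\dim\mathbb K=m$ real conditions on the two co-ordinates $x^\pm$. For $\mathbb R$ and $\mathbb C$ a transverse zero survives small changes of $a$ and $b$, while for $\mathbb H$ it can be perturbed away. We will show that the same count governs arbitrary data and arbitrary groups.

## 3. The Space of Solutions

Let $k\ne\pm1$. Eqn. (2) says that the connection
$$L(z)=(1-z^{-1})J_+\,dx^++(1-z)J_-\,dx^- \tag{4}$$
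is flat for all $z\ne0$ [6], our convention for parallel transport being $d\Psi=L\Psi$. At $z=1$ it vanishes, and at $z_*=-p/q$ it equals $dg\,g^{-1}$. The Cauchy data determine its restriction to $t=0$ and the associated Wilson line,
$$A_z=(1-z^{-1})J_++(1-z)J_-,\qquad \mathcal W(x^+,x^-)=P\exp\int_{x^-}^{x^+}A_z(s)\,ds. \tag{5}$$
Here $\mathcal W$ takes values in a connected complex group with Lie algebra $\mathfrak g\otimes\mathbb C$ to which complex conjugation lifts, for example the simply connected one.

A loop $\gamma$ in this group, defined on $|z|=1$, is *real* if $\gamma(\bar z)=\overline{\gamma(z)}$. Let $\Lambda$ be the Hilbert Lie group of real loops of Sobolev class $H^1$. Its Lie algebra $\mathcal L$ consists of series $\sum\xi_nz^n$ with $\xi_n\in\mathfrak g$. Let $\mathcal L^+$ and $\mathcal L^-$ be the subalgebras with powers $n\ge0$ and $n\le0$ respectively. The Wilson lines lie in $\Lambda$ and are holomorphic on $\mathbb C^*$.

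We call $\gamma$ *factorisable* if $\gamma=\gamma_+\gamma_-$, where $\gamma_+$ extends holomorphically inside the circle, and $\gamma_-$ outside it, including $\infty$. We normalise by $\gamma_+(1)=e$. The factors are then unique by Liouville's theorem, and hence real. The map $(\xi,\eta)\mapsto\gamma_+e^\xi e^\eta\gamma_-$, with $\xi\in\mathcal L^+$, $\xi(1)=0$ and $\eta\in\mathcal L^-$, is a local diffeomorphism onto $\Lambda$. So the factorisable loops form an open set, on which the factors vary smoothly.

The following is a form of Krichever's d'Alembert formula [7] adapted to Cauchy data.

**Proposition 1.** *The data have a smooth solution on the closed strip between times $0$ and $T$ if and only if $\mathcal W(x^+,x^-)$ is factorisable at every point of the strip.*

*Proof.* Suppose the solution exists. By flatness, the segment from $x^-$ to $x^+$ at $t=0$ may be replaced by the two null segments through the point $(x^+,x^-)$. On the first $x^-$ is constant, so the transport $\mathcal W_-$ is entire in $z^{-1}$. On the second $x^+$ is constant, so the transport $\mathcal W_+$ is entire in $z$. Thus $\mathcal W=\mathcal W_+\mathcal W_-$.

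Conversely, suppose that $\mathcal W=\mathcal W_+\mathcal W_-$ on the strip, and put
$$\Psi=\mathcal W_-\,\mathcal W(x^-,0)=\mathcal W_+^{-1}\,\mathcal W(x^+,0).$$
The first expression shows that $\partial_+\Psi\,\Psi^{-1}$ lies in $\mathcal L^-$, and the second that it lies in $z^{-1}\mathcal L^+$. It vanishes at $z=1$, so it equals $(1-z^{-1})J_+$ for some $J_+$ independent of $z$. Likewise $\partial_-\Psi\,\Psi^{-1}=(1-z)J_-$. Taking the coefficients of $z^{\mp1}$ gives
$$J_+=\mathrm{Ad}\big(\mathcal W_+|_{z=0}\big)^{-1}J_+^{0}(x^+),\qquad J_-=\mathrm{Ad}\big(\mathcal W_-|_{z=\infty}\big)J_-^{0}(x^-), \tag{6}$$
where $J^0_\pm$ are the initial currents. These fields satisfy Eqn. (2), since $d\Psi\,\Psi^{-1}$ is flat. They are periodic because $\mathcal W$ is, and they have the right initial values because $\mathcal W_\pm=e$ at $t=0$. ∎

Let $O_T\subset P_H$ be the set of data with a solution on this strip. By Proposition 1 and Eqn. (6), $O_T$ is open, and time evolution is a homeomorphism $\varphi_T:O_T\to O_{-T}$ with inverse $\varphi_{-T}$. The space $P_C$ is the intersection of the sets $O_{n/4}$, $n\in\mathbb Z$, so it is a $G_\delta$ set.

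For a matrix group, the proof also gives $g=\mathcal W_-|_{z=z_*}\,g_0(x^-)$. This can be written in the variables of Ref. [1], namely two loops $U,V\in LG$ and a connection $A$ on the circle. Put $A_U=-U^{-1}U'$, $A_V=V'V^{-1}$ and
$$A_z=A_U+p(1-z^{-1})(A-A_U)+q(1-z)(A_V-A).$$
If $\mathcal W_+\mathcal W_-$ is any factorisation of the Wilson line of this connection, then
$$g(x,t)=U(x^+)\;\mathcal W_+|_{z=1}\;\mathcal W_-|_{z=z_*}\;V(x^-). \tag{7}$$
Indeed, $A_z$ transforms as a connection under $U\to Uu$, $V\to u^{-1}V$, $A\to u^{-1}Au-u^{-1}u'$, with $u\in LG$. So Eqn. (7) is invariant, and in the gauge $U=e$ it is the formula just found, with $V=g_0$ and $A=j_+$.

At $k=1$ the connection $A_z$ contains no positive power of $z$. We may then take $\mathcal W_+=e$, and $z_*=\infty$, so that Eqn. (7) becomes the solution of Ref. [1],
$$g=U(x^+)\Big(P\exp\int_{x^-}^{x^+}A\,ds\Big)V(x^-). \tag{8}$$

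Finally we reduce the problem to simple algebras.

**Lemma 2.** *The currents exist on a strip if and only if their projections to every simple ideal of $\mathfrak g/\mathrm{rad}\,\mathfrak g$ exist there.*

*Proof.* Let $\mathfrak i$ be an abelian ideal, and choose a linear complement to it. Given a solution of Eqn. (2) in $\mathfrak g/\mathfrak i$, the components of $J_\pm$ along $\mathfrak i$ obey an inhomogeneous *linear* hyperbolic system with smooth coefficients. Such a system is solvable on the whole strip. Induction along the derived series of the radical reduces us to $\mathfrak g/\mathrm{rad}\,\mathfrak g$, where the equations for different simple ideals decouple. The converse follows by projection. ∎

## 4. The Singular Loops

In this section the currents lie in a simple real Lie algebra $\mathfrak s$, and the loops take values in the simply connected group $S$ with Lie algebra $\mathfrak s_{\mathbb C}$. For $\gamma\in\Lambda$ define
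$$\mathcal T_\gamma:\mathcal L^+\oplus\mathcal L^-\to\mathcal L,\qquad \mathcal T_\gamma(\xi,\eta)=\xi+\mathrm{Ad}_\gamma\eta.$$
Let $I_\gamma$ be its image and $h(\gamma)$ the codimension of $I_\gamma$. We identify a variation $\delta\gamma$ with $\delta\gamma\,\gamma^{-1}\in\mathcal L$.

We use the Birkhoff-Grothendieck theorem [8]: every holomorphic map $\gamma:\mathbb C^*\to S$ can be written
$$\gamma=\gamma_+\,z^\mu\,\gamma_-, \tag{9}$$
with $\gamma_+$ holomorphic on $\mathbb C$, $\gamma_-$ holomorphic on $\mathbb C^*\cup\{\infty\}$, and $z^\mu$ a homomorphism from $\mathbb C^*$ to a maximal torus. The three factors need not be real.

Let $\mathfrak s^l\subset\mathfrak s_{\mathbb C}$ be the eigenspace of $\mathrm{ad}\,\mu$ with eigenvalue $l$. After applying $\mathrm{Ad}_{\gamma_+}^{-1}$, the complexification of $I_\gamma$ is the closed span of the spaces $z^n\mathfrak s^l$ with $n\ge0$ or $n\le l$. The kernel of $\mathcal T_\gamma$ corresponds to $0\le n\le l$. Hence $\mathcal T_\gamma$ is Fredholm, and
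$$(\mathcal L/I_\gamma)\otimes\mathbb C\;\cong\bigoplus_{l<n<0}z^n\mathfrak s^l,\qquad h(\gamma)=\sum_{l\ge2}(l-1)\dim\mathfrak s^l, \tag{10}$$
where we have used $\dim\mathfrak s^{-l}=\dim\mathfrak s^l$. A factorisable loop has $h=0$.

**Lemma 3.** *Let $\gamma\in\Lambda$ be holomorphic on $\mathbb C^*$ and not factorisable. Then $\mathfrak s$ is non-compact and $h(\gamma)\ge m(\mathfrak s)$.*

*Proof.* We have $\mu\ne0$. As $S$ is simply connected, $\mu$ is a sum of coroots $\beta_1^\vee+\dots+\beta_r^\vee$, and we take $r$ minimal. No two terms have negative inner product, since their sum would be a coroot or zero. Therefore $\beta_1(\mu)\ge2$.

Now consider the spaces
$$\big\{\xi(0):\ \xi\in\mathcal L^+_{\mathbb C},\ \ z^n\mathrm{Ad}_\gamma^{-1}\xi\in\mathcal L^-_{\mathbb C}\big\}=\mathrm{Ad}_{\gamma_+(0)}\bigoplus_{l\ge n}\mathfrak s^l .$$
The left side is stable under complex conjugation, because $\gamma$ is real. So it is the complexification of a subspace $\mathfrak f^n\subset\mathfrak s$. The right side shows that $\mathfrak f^0$ is a parabolic subalgebra, and that $\mathfrak f^2$ is a non-zero ideal of $\mathfrak f^0$ consisting of nilpotent elements. In particular $\mathfrak s$ is non-compact.

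Every real parabolic subalgebra contains a minimal one, $\mathfrak m+\mathfrak a+\mathfrak n$, belonging to a suitable Iwasawa decomposition [9]. By Engel's theorem, $\mathfrak n$ annihilates a non-zero subspace of $\mathfrak f^2$. Let $\mathfrak z$ be a non-zero $\mathfrak a$-weight space in the space of all vectors of $\mathfrak f^2$ annihilated by $\mathfrak n$. It is stable under $\mathfrak m+\mathfrak a+\mathfrak n$.

By the Poincaré-Birkhoff-Witt theorem, the ideal generated by $\mathfrak z$ is the sum of $\mathfrak z$ and spaces of strictly lower weight. This ideal is $\mathfrak s$, so $\mathfrak z=\mathfrak s_\theta$. Eqn. (10) now gives $h(\gamma)\ge\dim\mathfrak f^2\ge m(\mathfrak s)$. ∎

**Lemma 4.** *Let $\gamma_0\in\Lambda$ be holomorphic on $\mathbb C^*$. There is a smooth map $c$ from a neighbourhood of $\gamma_0$ in $\Lambda$ to $\mathcal L/I_{\gamma_0}$, whose differential at $\gamma_0$ is the quotient map, such that $h(\gamma)=h(\gamma_0)$ if and only if $c(\gamma)=0$.*

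*Proof.* Identify $\mathcal L/I_{\gamma_0}$ with a complement $C$ of $I_{\gamma_0}$, and let $\pi$ be the projection onto $C$. Let $K$ be the kernel of $\mathcal T_{\gamma_0}$, and $K'$ a closed complement to it. The map
$$(\xi,\eta,c)\mapsto e^\xi e^c\gamma_0e^\eta,\qquad (\xi,\eta)\in K',\quad c\in C,$$
is a local diffeomorphism. This defines $c(\gamma)$, with the stated differential, and $h(\gamma)=h(e^c\gamma_0)$. It remains to show that $h(e^c\gamma_0)<h(\gamma_0)$ for small $c\ne0$.

Write $\mathcal T_{e^c\gamma_0}:K\oplus K'\to C\oplus I_{\gamma_0}$ in block form. The block from $K'$ to $I_{\gamma_0}$ is invertible for small $c$. Eliminating it leaves a map $\Phi(c):K\to C$ with isomorphic cokernel. Since $\mathrm{Ad}_{\gamma_0}\eta=-\xi$ on $K$,
$$\Phi(c)(\xi,\eta)=\pi[\xi,c]+O(|c|^2).$$
The complexification of $K$ contains an element with $\xi=\mathrm{Ad}_{\gamma_+}\mu$. By Eqn. (10), $\mathrm{ad}\,\xi$ acts on the quotient with eigenvalues $l\le-2$, and so invertibly. The linear part of $c\mapsto\Phi(c)$ is therefore injective. Hence $\Phi(c)\ne0$ for small $c\neq0$, and its cokernel is smaller than $C$. ∎

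The level sets of $h$ are thus submanifolds of codimension $h$ near the loops that concern us. The Wilson lines are very special loops, since $A_z$ contains only three powers of $z$. The key point is that they are nevertheless transverse to all these submanifolds.

**Lemma 5.** *Let $\gamma=\mathcal W(x^+,x^-)$ with $|x^+-x^-|<1$. The variations $\delta\gamma$ induced by variations of the Cauchy data span $\mathcal L/I_\gamma$.*

*Proof.* We may assume $x^+\ne x^-$, as otherwise $I_\gamma=\mathcal L$. Replacing $(g_0,w)$ by $(e^{y_1}g_0,w+y_2)$ changes $j_++j_-$ by $y_1'+[y_1,j_++j_-]$ to first order, and changes $j_+-j_-$ by $y_2$. On an interval shorter than the period, $\delta J_+$ and $\delta J_-$ can therefore be prescribed freely.

Pair two loops by taking the constant term of their Killing product $\langle\,,\rangle$. By Eqn. (10), a linear functional vanishing on $I_\gamma$ is the pairing with some $\phi$ in the span of the spaces $\mathrm{Ad}_{\gamma_+}z^n\mathfrak s^l$, $0<n<l$. Such a $\phi$ contains only positive powers of $z$, and $\mathrm{Ad}_\gamma^{-1}\phi$ contains only negative powers. We must show that $\phi=0$ if it annihilates all the variations.

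Put $\phi(s)=\mathrm{Ad}_{\mathcal W(s,x^+)}\phi=\sum\phi_n(s)z^n$. Then $\phi'=[A_z,\phi]$, that is,
$$\phi_n'=[J_+,\phi_n-\phi_{n+1}]+[J_-,\phi_n-\phi_{n-1}]. \tag{11}$$
We have $\phi_n(x^+)=0$ for $n\le0$, and $\phi_n(x^-)=0$ for $n\ge0$. Since
$$\delta\gamma\,\gamma^{-1}=\int_{x^-}^{x^+}\mathrm{Ad}_{\mathcal W(x^+,s)}\,\delta A_z(s)\,ds,$$
the pairing of $\phi$ with a variation is
$$\int_{x^-}^{x^+}\Big(\langle\phi_0-\phi_1,\delta J_+\rangle+\langle\phi_0-\phi_{-1},\delta J_-\rangle\Big)ds.$$
If this always vanishes, then $\phi_{-1}=\phi_0=\phi_1$ on the interval. Eqn. (11) with $n=0$ gives $\phi_0'=0$, so all three coefficients vanish.

It follows that the positive part $\sum_{n>0}\phi_nz^n$ satisfies Eqn. (11) by itself. For each $z$ it solves a linear ordinary differential equation and vanishes at $s=x^-$, so it vanishes throughout. At $s=x^+$ it equals $\phi$. ∎

We will need one explicit singular loop. For non-compact $\mathfrak s$, choose an $\mathfrak{sl}(2,\mathbb R)$ triple with $E\in\mathfrak s_\theta$, $F\in\mathfrak s_{-\theta}$ and $H=\theta^\vee$. In the corresponding $SL(2,\mathbb C)$,
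$$R=zF-z^{-1}E=\begin{pmatrix}0&-z^{-1}\\ z&0\end{pmatrix}=z^{-H}\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad e^{-E/z}e^{zF}=e^{-zF}R. \tag{12}$$
As $\theta$ is a longest restricted root, the eigenvalues of $\mathrm{ad}\,H$ lie in $\{0,\pm1,\pm2\}$, and the eigenspaces for $\pm2$ are $\mathfrak s_{\pm\theta}$. By Eqn. (10), the image of $R$ in $S$ has $h=m(\mathfrak s)$, and $\mathcal L/I_R\cong z^{-1}\mathfrak s_\theta$.

## 5. The Covariant Phase Space

We now prove the Theorem. The simple ideals of $\mathfrak g/\mathrm{rad}\,\mathfrak g$ are regarded both as quotients of $\mathfrak g$ and, by Levi's theorem, as subalgebras.

**Equality of the phase spaces.** For $k=1$, Eqn. (8) with $U=e$, $V=g_0$ and $A=j_+$ solves the Cauchy problem in any Lie group. The reflection $x\to-x$ reverses the sign of $k$, and so gives the case $k=-1$. If $k\neq\pm1$ and $m=\infty$, Lemma 3 shows that every projected Wilson line is factorisable, and Proposition 1 and Lemma 2 apply. This proves (i). From now on $k\ne\pm1$ and $m<\infty$.

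**Generic families.** Let $d\le m-3$. We first show that any family $f$ can be approximated by families in $O_{1/4}\cap O_{-1/4}$. After a small change we may assume that $f$ is smooth on a neighbourhood of $D^d$.

Perturb $f$ by $(g_0,w)\mapsto(e^{y_1}g_0,w+y_2)$, where $y=(y_1,y_2)$ lies in a finite-dimensional subspace $\mathcal Y\subset L\mathfrak g\oplus L\mathfrak g$. For each non-compact simple quotient $\mathfrak s$, the Wilson line is a smooth function of $y$ and of a point of the compact set
$$Q=D^d\times S^1\times[-\tfrac14,\tfrac14].$$
On this set $|x^+-x^-|\le\frac12$. By Lemma 5, at $y=0$ and any given point of $Q$, the operator $\mathcal T_{\mathcal W}$ together with finitely many $y$-derivatives of $\mathcal W$ maps onto $\mathcal L$. Surjectivity is an open condition. By compactness we can choose one $\mathcal Y$ for which it holds for all $\mathfrak s$, all small $y$, and all points of a neighbourhood of $Q$.

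By Lemma 4, the set on which $h(\mathcal W)=n$ is then a submanifold of codimension $n$. By Lemma 3, the set on which $\mathcal W$ is not factorisable is a countable union of such submanifolds with $n\ge m$. Each has dimension at most
$$\dim\mathcal Y+d+2-m<\dim\mathcal Y,$$
so its projection to $\mathcal Y$ has measure zero. For almost every small $y$, the perturbed family therefore lies in $O_{1/4}\cap O_{-1/4}$.

Next suppose that $f$ lies in $O_T$, with $T>0$. Approximate $\varphi_T\circ f$ by a family $\tilde f$ in $O_{1/4}$, closely enough that $\tilde f$ remains in the open set $O_{-T}$. Then $\varphi_{-T}\circ\tilde f$ approximates $f$ and lies in $O_{T+1/4}$. Negative times are treated in the same way.

By induction, for each integer $n$ the families in $O_{n/4}$ form a dense open subset of the completely metrisable space $C^0(D^d,P_H)$. Baire's theorem shows that the families in $P_C$ are dense.

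For the homotopy groups, suppose that $f$ maps $\partial D^d$ into $P_C$. We repeat the Baire argument among the families which agree with $f$ on $\partial D^d$. Only the density of those in $O_T$ needs comment. Let $f_1$ be such a family. Choose a continuous $\chi:D^d\to[0,1]$ which vanishes on the boundary and equals one near the compact set $f_1^{-1}(P_H\setminus O_T)$.

Regarding $P_H=LG\times L\mathfrak g$ as a product of groups, write a nearby family in $O_T$ as $e^\upsilon f_1$, with $\upsilon$ small. Then $e^{\chi\upsilon}f_1$ has the required boundary values, and it lies in $O_T$ when $\upsilon$ is small enough. Thus $f$ is close to a family in $P_C$ with the same boundary values, and so is homotopic to it relative to the boundary. The pair $(P_H,P_C)$ is therefore $(m-3)$-connected, which is the statement about $\pi_n$ in (iii).

**Stable singularities.** We now construct a family with $d=\max(m-2,0)$ parameters which cannot be approximated in $P_C$. The same then holds for larger $d$, by adding dummy parameters.

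Choose $\mathfrak s$ with $m(\mathfrak s)=m$, and a basis $E_1=E,E_2,\dots,E_m$ of $\mathfrak s_\theta$. On the interval $[-\frac13,\frac13]$ take the initial currents $J_+=\alpha'$ and $J_-=-\beta'$. Here $\alpha$ takes values in $\mathfrak s_\theta$ and vanishes for $s\le0$, while $\beta$ takes values in $\mathbb RF$ and vanishes for $s\ge0$. Near $s=\frac14$ and $s=-\frac14$ respectively, we require
$$\alpha(s)=E+(s-\tfrac14)E_2+\sum_{i=3}^m\lambda_iE_i,\qquad \beta(s)=-(s+\tfrac54)F.$$
The $\lambda_i$ are small parameters, and the $E_2$ term is omitted if $m=1$. These currents determine $g_0$ and $w$ on the interval, once we set $g_0(0)=e$. Since $G$ is connected, they extend to periodic data depending smoothly on $\lambda$.

The space $\mathfrak s_\theta$ is abelian, so for $x^-<0<x^+$ we have
$$\mathcal W=e^{\alpha}\,e^{-\alpha/z}e^{-z\beta}\,e^{\beta},\qquad \alpha=\alpha(x^+),\quad\beta=\beta(x^-).$$
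At $x^\pm=\pm\frac14$ and $\lambda=0$, Eqn. (12) gives $\mathcal W=\gamma_0=e^Ee^{-zF}Re^{-F}$. Thus $h(\gamma_0)=m$, and applying the inverse of $\mathrm{Ad}(e^Ee^{-zF})$ identifies $\mathcal L/I_{\gamma_0}$ with $z^{-1}\mathfrak s_\theta$.

Variations of the outer factors $e^\alpha$ and $e^\beta$ lie in $I_{\gamma_0}$. A variation $\delta\alpha$ therefore has the class
$$-z^{-1}\mathrm{Ad}(e^{zF})\,\delta\alpha\equiv-z^{-1}\delta\alpha .$$
The variation $(\delta\alpha,\delta\beta)=(E,F)$ is conjugation by $H/2$, so its class is zero. Hence $\delta\beta=F$ has the class $z^{-1}E$. The derivatives of $\mathcal W$ with respect to $x^-,x^+,\lambda_3,\dots,\lambda_m$ thus have the classes $-z^{-1}E_1,\dots,-z^{-1}E_m$. (If $m=1$ we hold $x^+$ fixed.)

It follows that $c\circ\mathcal W$, with $c$ as in Lemma 4, is a local diffeomorphism of these $m$ variables onto a neighbourhood of zero. On a small ball it has degree $\pm1$. For every sufficiently close continuous family the corresponding map still has a zero. There $h(\mathcal W)=m$, so $\mathcal W$ is not factorisable, and that member of the family is outside $P_C$. This completes the proof of (iii).

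**Small data.** It remains to prove (ii). We take the currents in the subalgebra $\mathfrak{sl}(2,\mathbb R)$ spanned by $E,H,F$, and work with loops in $SL(2,\mathbb C)$.

Let the initial currents be sums of pulses with disjoint supports in $(0,1)$. Each pulse belongs to $J_+$ or to $J_-$, and is a constant $Z_i\in\mathfrak{sl}(2,\mathbb R)$ times a fixed bump function of integral one. The monodromy $M=\mathcal W(1,0)$ is then the ordered product of the factors $\exp\big((1-z^{\mp1})Z_i\big)$.

Call an $\mathfrak{sl}(2,\mathbb R)$-valued Laurent polynomial $X$ *attainable* if there is such a product satisfying
$$M_\epsilon=\exp\big(\epsilon X+o(\epsilon)\big)\qquad(\epsilon\to0^+), \tag{13}$$
uniformly on compact subsets of $\mathbb C^*$. The number of factors is to be fixed, and the $Z_i(\epsilon)$ are to be continuous and vanish at $\epsilon=0$.

Products, inverses and rescalings of $\epsilon$ show that the attainable $X$ form a vector space. Group commutators, with $\epsilon$ replaced by $\sqrt\epsilon$, show that they form a Lie algebra. This algebra contains $(1-z^{\pm1})\,\mathfrak{sl}(2,\mathbb R)$. Since $\mathfrak{sl}(2,\mathbb R)$ is perfect, it contains $(1-z^{\pm1})^n\,\mathfrak{sl}(2,\mathbb R)$ for all $n\geq1$, and so every $X$ that vanishes at $z=1$. We take
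$$X=r(z)\,(zF-z^{-1}E),\qquad r(z)=(1-z)(1-z/z_*).$$

As $X(z_*)=0$, we have $M_\epsilon(z_*)=\exp(o(\epsilon))$. Since $z_*$ is real and different from $1$, one further pulse of size $o(\epsilon)$ makes $M_\epsilon(z_*)=e$, without affecting Eqn. (13). Now $A_{z_*}=j_++j_-$, so this is the condition for $g_0'g_0^{-1}=j_++j_-$, $g_0(0)=e$, to have a periodic solution. For small $\epsilon$ this solution stays near the identity, so the global form of $G$ is irrelevant. We thus obtain Cauchy data which tend to $(e,0)$ as $\epsilon\to0$.

Put $\epsilon=\rho/N$, with $N$ an integer and $1\le\rho\le2$. By periodicity,
$$\mathcal W(N,0)=(M_{\rho/N})^N\longrightarrow e^{\rho X}\qquad(N\to\infty)$$
in $\Lambda$, uniformly in $\rho$. Since $R^2=-1$,
$$e^{\pi X/2}=e^{\pi(r-1)R/2}\,R .$$
The first factor is entire in $z$, because $r(0)=1$, and it commutes with $X$. So this loop has $h=1$, and the $\rho$-derivative $X$ has the non-zero class $-z^{-1}E$.

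The real function $c(e^{\rho X})$ of Lemma 4 therefore changes sign at $\rho=\pi/2$. For all large $N$, the function $c(\mathcal W(N,0))$ then has a zero at a nearby $\rho$. At this zero Eqn. (9) holds with $\mu$ a non-zero integer multiple of $H$. By Eqn. (10) the image of the loop in $S$ is not factorisable either, so these data are outside $P_C$. Letting $N\to\infty$ proves (ii). ∎

## 6. Discussion

We now separate what has been taken from the literature from what has been added.

Part (i) of the Theorem at $k=\pm1$ follows from the formula of Ref. [1]. For compact groups it is also known at the other couplings, since Eqn. (2) does not involve $k$ and Ref. [3] applies. It can equally be deduced from Brander's global Birkhoff decomposition [10], which is the compact case of Lemma 3. The Lax connection is that of Ref. [6]. The factorisation method is due to Krichever [7], and was applied to Cauchy problems by Brander and Svensson [11].

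The strata of Section Four are the real points of the Birkhoff strata [8]. Their real forms, and the role of root multiplicities in their dimensions, appear in the work of Mitchell and Nadler [12]. We have proved directly the facts about them that we need. The commutator construction in Section Five is the usual one of control theory.

The closest results on singularities are the examples of Ref. [4] on the line, and the local analysis in Ref. [11] of the boundary of the big cell for a twisted loop group of $SL(2,\mathbb R)$. To our knowledge, the classification of the cases with $P_C=P_H$, the transversality in Lemma 5, and parts (ii) and (iii) of the Theorem are new. In particular we know of no earlier group for which singularities occur but generic data are global.

In Ref. [1], the differences between $P_H$ and earlier covariant phase spaces were traced to Gribov-Singer ambiguities in the gauge fixing. The difference found here has another origin. The number $h(\mathcal W)$ is invariant under the loop group action of Section Three, so no choice of gauge removes it. Part (ii) shows also that the two phase spaces then differ locally, in every neighbourhood of the vacuum.

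We have not determined the interior of $P_C$ in general. A standard flux estimate shows that it can be non-empty even when $m=1$. Let $|k|<1$, and suppose that $\mathfrak g$ has a closed convex invariant cone $\mathcal C$ which has interior and contains no line, such as the light cone of $\mathfrak{sl}(2,\mathbb R)$. The data with $J_+$ and $-J_-$ in the interior of $\mathcal C$ form an open set, which contains $(e,w)$ for every constant $w$ in that interior. By Eqn. (2) the currents move on adjoint orbits along light rays, and so remain in these cones.

Choose a linear function $\ell$ with $\ell(\xi)\ge|\xi|$ on $\mathcal C$. The one-form $\ell(J_+)dx^+-\ell(J_-)dx^-$ is closed. Integrating it around a characteristic triangle bounds $\int|J_+|\,dx^+$ and $\int|J_-|\,dx^-$ on the null sides in terms of the data. Gronwall's inequality then bounds $J_\pm$ at the apex, so the solution is global. For $SL(2,\mathbb R)$ and its covers with $|k|<1$, both $P_C$ and its complement therefore contain open sets.

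To summarise, the equality $P_C=P_H$ holds at every coupling precisely for the groups with compact Levi factor, and for all other groups it singles out the WZW points. Away from these points, $P_C$ is dense in $P_H$ precisely when each non-compact simple ideal of the Levi factor is one of $\mathfrak{so}(n,1)$ with $n\ge4$, $\mathfrak{sp}(r,s)$, $\mathfrak{sl}(n,\mathbb H)$, $\mathfrak f_{4(-20)}$ and $\mathfrak e_{6(-26)}$.
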